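\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\proj}{{\mathbf{P}}}
\newcommand{\com}{{\mathbb{C}}}
\newcommand{\oh}{{\mathcal{O}}}
\newcommand{\rarr}{\rightarrow}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}
\title{A dimension count for convex complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\pagestyle{plain}
\baselineskip=16pt

\setcounter{section}{-1}

\section{Introduction}

A nonsingular complex projective variety $X$ is called {\em convex} when
$$H^1(\proj^1,\mu^*T_X)=0$$
for every morphism $\mu:\proj^1\rarr X$. It is called
{\em rationally connected} when any two of its points can be joined by
rational curves. The homogeneous spaces ${\mathbf G}/{\mathbf P}$ have
both properties. Pandharipande \cite{pan} asked whether they are the only
examples, and proved that this is so among complete intersections. A long
preprint of Jiang and Li \cite{jl}, not used here, announces a positive
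answer in general.

The two earlier proofs for complete intersections both look for a line
whose normal bundle has a negative summand. In \cite{pan}, the line is
found on a general complete intersection through the degeneration of a
Leray spectral sequence and an analysis of Betti numbers, and is then
specialized. Furukawa \cite{fur}, working in any characteristic,
constructs explicit equations, with cases depending on the type, and
computes the tangent space to the locus of such lines in each example.

We find the line directly on the given variety. The main step is the fact
that $n+1$ linear equations have a common zero on any projective variety
of dimension at least $n+1$. A comparison of two determinants settles the
boundary case. Apart from textbook material, we use only the classical
existence of lines on Fano complete intersections, which both earlier
proofs also need.

The reduction to lines by a double cover is taken from \cite{pan}.
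The Jacobian criterion (\ref{span}) below is standard. The criterion, its
reading in terms of linear functionals, and the division into two cases
all appear in \cite{fur}; see also \cite[\S2]{dm} and \cite[\S2]{lar}.
For the cubic threefold, the determinant of case (i) is the classical
equation of the lines of the second type, see \cite{cg}. The step which
appears to be new is case (ii), where the functionals belonging to all the
lines are placed in a single projective space.

\section{Convex complete intersections}

We write $\proj^n=\proj(V)$ for the space of one-dimensional subspaces of
$V=\com^{n+1}$, and $S_L\subset V$ for the two-dimensional subspace
corresponding to a line $L$.

\medskip
\noindent{\bf Theorem.} {\em Let $X\subset\proj^n$ be a nonsingular
complete intersection which is convex and rationally connected. Then $X$
is a linear subspace or a quadric in a linear subspace. In particular,
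$X$ is a homogeneous space.}

\medskip
\noindent{\em Proof.}
We may assume $\dim X>0$. After eliminating linear equations, $X$ has
codimension $l$ and is defined by forms $f_1,\ldots,f_l$ of degrees
$d_i\geq 2$. Put $d=\sum_i d_i$. If $d\leq l+1$, then $X$ is $\proj^n$ or
a nonsingular quadric, on which ${\mathbf{PGL}}_{n+1}$ or
${\mathbf{SO}}_{n+1}$ acts transitively. We therefore suppose
$$d\geq l+2$$
and derive a contradiction.

By convexity, no pull-back $\mu^*T_X$ has a summand $\oh(a)$ with $a<0$:
on a double cover $\proj^1\rarr\proj^1$, the summand would become
$\oh(2a)$, which has nonzero $H^1$. By rational connectedness, some $\mu$
has nonzero differential $\oh(2)\rarr\mu^*T_X$. For this $\mu$, the degree
of $\mu^*T_X$ is therefore positive. Since $\det T_X=\oh_X(n+1-d)$, we
obtain $d\leq n$, and hence
$$n-l\geq 2,\qquad 2n-2-d-l\geq 0.$$
Under these two inequalities, every subscheme of $\proj^n$ defined by
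equations of degrees $d_1,\ldots,d_l$ contains a line
\cite[Th\'eor\`eme 2.1(b)]{dm}. Let $M$ be an irreducible component, with
reduced structure, of the variety of lines on $X$. The condition
$L\subset X$ is locally given by $d+l$ equations on the Grassmannian, so
\begin{equation}\label{dim}
\dim M\geq 2n-2-d-l.
\end{equation}

For any line $L\subset\proj^n$, consider the restriction map
$$W=\bigoplus_{i=1}^l H^0(\proj^n,\oh(d_i-1))\ \longrightarrow\
E_L=\bigoplus_{i=1}^l H^0(L,\oh(d_i-1)).$$
It is surjective, and $\dim E_L=d$. Let $I_L\subset W$ be its kernel. Let
$J\subset W$ be the space of directional derivatives
$$\partial_v f=(\partial_vf_1,\ldots,\partial_vf_l),\qquad v\in V.$$
The space $J$ does not depend on $L$, and $\dim J\leq n+1$.

If $L\subset X$, the sequence of normal bundles, twisted by $\oh_L(-1)$,
reads
$$0\rarr N_{L/X}(-1)\rarr (V/S_L)\otimes\oh_L\rarr
\bigoplus_{i=1}^l\oh_L(d_i-1)\rarr 0,$$
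where the surjection sends $v$ to $\partial_vf|_L$. As a quotient of
$T_X|_L$, the bundle $N_{L/X}$ has no negative summand. Thus
$H^1(L,N_{L/X}(-1))=0$, and the map on global sections
$\delta_L:V/S_L\rarr E_L$ is surjective. In other words,
\begin{equation}\label{span}
J+I_L=W\quad\text{for every line } L\subset X.
\end{equation}
The surjectivity of $\delta_L$ also gives $d\leq n-1$, which leaves two
cases.

\medskip
\noindent (i) {\em Suppose $d=n-1$.}
Let $S$ and $Q$ be the tautological sub and quotient bundles on $M$. The
maps $\delta_L$ are bijective and form an isomorphism
$$Q\cong\bigoplus_{i=1}^l\Sym^{d_i-1}S^*.$$
Both $\det Q$ and $\det S^*$ equal the Pl\"ucker bundle $\oh_M(1)$. Taking
determinants, we find
$$\oh_M(1)\cong\oh_M(e),\qquad
e=\sum_{i=1}^l\binom{d_i}{2}\geq d-l\geq 2.$$
So the ample bundle $\oh_M(e-1)$ is trivial. This is impossible, because
$M$ is projective and $\dim M\geq d-l>0$ by (\ref{dim}).

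\medskip
\noindent (ii) {\em Suppose $d\leq n-2$.}
Then $n\geq l+4$. View $\proj(W^*)$ as the space of hyperplanes
$H\subset W$, and let
$$\Gamma=\{\,(L,H)\in M\times\proj(W^*)\ :\ I_L\subset H\,\}.$$
As a $\proj^{d-1}$-bundle over $M$, the variety $\Gamma$ is irreducible
and projective. By (\ref{dim}),
$$\dim\Gamma\geq 2n-3-l\geq n+1.$$
By the Lemma below, some fiber of the projection $\Gamma\rarr\proj(W^*)$
is a single point. The theorem on fiber dimension then shows that the
image $Z$, a closed subvariety, satisfies
$$\dim Z=\dim\Gamma\geq n+1.$$
The condition $J\subset H$ consists of at most $n+1$ linear equations on
$\proj(W^*)$, so it holds for some $H\in Z$. This hyperplane contains both
$J$ and $I_L$ for some $L\in M$, contrary to (\ref{span}).
\qed

\medskip
\noindent{\bf Lemma.} {\em Assume $n\geq 2$, all $d_i\geq 2$, and
$d\geq l+2$. For each line $L\subset\proj^n$, there is a hyperplane
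$H\subset W$ which contains $I_L$ and does not contain $I_{L'}$ for any
line $L'\neq L$.}

\medskip
\noindent{\em Proof.}
Choose a basis $x,y$ of $S_L$. The linear functional
$$\lambda(g_1,\ldots,g_l)=g_1(x)+g_l(y)$$
on $W$ vanishes on $I_L$. A line $L'\neq L$ misses $[x]$ or $[y]$.
Exchanging $x$ with $y$ and the index $1$ with $l$ if necessary, we may
assume it misses $[x]$. Choose linear forms $a$ and $b$ with
$$a|_{L'}=0,\qquad b(y)=0,\qquad a(x)=b(x)=1,$$
and set
$$g=(ab^{d_1-2},0,\ldots,0)\in I_{L'}.$$
If $l\geq 2$, then $g_l=0$. If $l=1$, then $d_1\geq 3$ and $b$ divides
$g_l$. Either way $g_l(y)=0$, so $\lambda(g)=1$. Hence $H=\ker\lambda$ is
a hyperplane with the required property.
\qed

\medskip
Rational connectedness served only to supply one morphism
$\proj^1\rarr X$ with nonzero differential. Given such a morphism, the
argument, including the result quoted from \cite{dm}, is valid over every
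algebraically closed field. We thus also recover \cite[Theorem 1.2]{fur}:
in any characteristic, a convex nonsingular complete intersection which
admits an immersion from $\proj^1$ has degree at most $2$.

\section{Linear spaces and quadrics}

We close by locating the points at which the homogeneous examples escape
the contradiction. For $X=\proj^n$, the space $W$ is zero and (\ref{span})
imposes no condition.

For a nonsingular quadric $X\subset\proj^n$ with $n\geq 3$, we have
$W=V^*=J$, so (\ref{span}) holds for every line. The two cases of the
proof become the following.
\begin{enumerate}
\item[(i)] If $n=3$, the isomorphism $Q\cong S^*$ does exist along each
ruling. Here $e=1$, so the determinants agree.
\item[(ii)] If $n\geq 4$, a hyperplane of $W$ is a point of $\proj^n$, and
it contains $I_L$ exactly when the point lies on $L$. So $\Gamma$ is the
universal line over $M$, and $Z=X$ has dimension only $n-1$. The
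conclusion of the Lemma fails because one point does not determine a line.
\end{enumerate}

\end{document}
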